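\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\title[The integral test for pure-jump strict local martingales]{A short proof of the integral test for pure-jump strict local martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller-Ressel (SPA 2015) showed that the exponential of a self-exciting affine jump process is a strict local martingale exactly when an integral converges, and exactly when a Riccati equation has several solutions. We give a shorter proof of this theorem. The moment generating function of the process at an independent exponential time satisfies a linear first-order differential equation, and the equivalences follow from it by elementary calculus. We also recover the known examples and their expectations.
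\end{abstract}

\maketitle

\section{Introduction}

A positive local martingale can lose expectation as time passes, in which case it is called strict. Whether this happens decides if the process can serve as the density of a change of measure and, in a financial model, if the price it describes contains a bubble (cf.~\cite{CH05}). It\^o's formula usually settles the local martingale property at once, but deciding strictness takes a further argument.

Strict local martingales with jumps have been constructed in several ways, see \cite{KM10,Pro15,HH16} and, for Markov chains, \cite{Goo26}. Those of Keller-Ressel \cite{KR15} have the form $S=e^X-1$, where $X$ jumps at a rate proportional to its current value. The main result of that paper, Theorem~\ref{thm:main} below, characterizes when $S$ is strict. Earlier proofs of such results follow two routes. One changes the measure and applies a non-explosion criterion for affine processes (cf.~\cite{KM10,MMS11,May16}), which in dimension one goes back to Grey \cite{Gre74}. The other, taken in \cite{KR15}, solves a Riccati equation for every initial value $u<1$, builds uniformly integrable martingales from the solutions, and studies their limit as $u\uparrow1$.

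In this note we apply It\^o's formula only with a constant exponent $u$ and average over time. This gives one linear equation, \eqref{eq:key} below, from which each probabilistic implication follows in a few lines. No change of measure, affine transform formula or family of Riccati solutions is needed. Equations of this type are known in the theory of branching processes as Laplace-transformed forward equations. They are an established tool for studying extinction and explosion, see \cite{Che02,Pak07} and especially \cite{Li19}, whose resolvent identity contains the counterpart of \eqref{eq:key} for negative exponents. Our contribution is to use the equation for positive exponents, up to the critical value $u=1$, where it detects strictness directly.

Section~\ref{sec:example} derives the equation and tries it on a first example. Section~\ref{sec:general} proves the general theorem, and Section~\ref{sec:mean} computes the expectation of $S$. The proof of the main theorem consists of Lemma~\ref{lem:key} and three short paragraphs in Section~\ref{sec:general}. Everything else is an application.

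\section{A linear equation and a first example}\label{sec:example}

We work on a filtered probability space satisfying the usual conditions. Fix $x>0$ and a non-zero measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:b}
b:=\int_0^\infty\left(e^\xi-1-\xi\right)\mu(d\xi)<\infty .
\end{equation}
Equivalently, $\mu$ is a non-zero L\'evy measure with $\int_1^\infty e^\xi\mu(d\xi)<\infty$. Throughout, $X$ is a non-negative c\`adl\`ag semimartingale whose jump measure $J$ has compensator $X_{s-}\mu(d\xi)\,ds$, and which satisfies
\begin{equation}\label{eq:X}
X_t=x+\int_{(0,\infty)\times[0,t]}\xi\,\big(J(d\xi,ds)-X_{s-}\mu(d\xi)\,ds\big)-b\int_0^tX_s\,ds .
\end{equation}
This is the setting of \cite[Sec.~3]{KR15}, where $X$ is introduced as the Feller process with generator
\[
\mathcal Af(y)=-byf'(y)+y\int_0^\infty\big(f(y+\xi)-f(y)-\xi f'(y)\big)\mu(d\xi).
\]
That process exists, does not explode and satisfies \eqref{eq:X}, by \cite[Thm.~2.7, Lem.~9.2, Thm.~2.12]{DFS03}. We use only the description \eqref{eq:X}, and in particular not the Markov property.

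Put $S=e^X-1$ and
\begin{equation}\label{eq:R}
R(u)=\int_0^\infty\left(e^{u\xi}-1-u\xi\right)\mu(d\xi)-bu,\qquad u\le1 .
\end{equation}
On $[0,1]$ the function $R$ is continuous, by dominated convergence, and strictly convex. Since $R(0)=R(1)=0$ and the integrand is non-negative,
\begin{equation}\label{eq:sign}
-bu\le R(u)<0,\qquad 0<u<1 .
\end{equation}
The basic example is the following.

\begin{theorem}[{\cite[Thm.~1]{KR15}}]\label{thm:example}
If $\mu(d\xi)=\frac1{2\sqrt\pi}e^{-\xi}\xi^{-3/2}d\xi$, then $S$ is a strict local martingale.
\end{theorem}

We deduce it from a lemma that holds for every $\mu$ satisfying \eqref{eq:b}. The lemma concerns the moment generating function of $X$ at an independent standard exponential time,
\[
\varphi(u)=\int_0^\infty e^{-t}\,\E{e^{uX_t}}dt,\qquad 0\le u\le1 .
\]

\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}[(i)]
\item $S$ is a local martingale and $\varphi(1)\le e^x$. Moreover, $S$ is strict if and only if $\varphi(1)<e^x$.
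\item The function $\varphi$ is non-decreasing and continuous on $[0,1]$ and smooth on $(0,1)$, and
\begin{equation}\label{eq:key}
R(u)\,\varphi'(u)=\varphi(u)-e^{ux},\qquad 0<u<1 .
\end{equation}
\end{enumerate}
\end{lemma}

In the example $R(u)=(1-u)-\sqrt{1-u}$, by Lemma~\ref{lem:gamma}. The function $g(t)=1-(1-e^{-t/2})^2$ satisfies $g'=R(g)$ and $g(0)=1$, and lies in $(0,1)$ for $t>0$. By \eqref{eq:key}, the derivative of $e^{-t}\varphi(g(t))$ is $-e^{-t}e^{xg(t)}$. Hence
\[
\varphi(1)=\int_0^\infty e^{-t}e^{xg(t)}\,dt<e^x ,
\]
and Theorem~\ref{thm:example} follows.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For constants $u\in[0,1]$ and $\lambda\ge0$ let $Y_t=e^{uX_t-\lambda t}$. It\^o's formula gives
\[
Y_t=e^{ux}+u\int_0^tY_{s-}\,dX_s-\lambda\int_0^tY_s\,ds+\sum_{s\le t}Y_{s-}\left(e^{u\Delta X_s}-1-u\Delta X_s\right).
\]
Up to local martingales, the stochastic integral term equals $-bu\int_0^tX_sY_s\,ds$, by \eqref{eq:X}, and the sum equals its finite continuous compensator $(R(u)+bu)\int_0^tX_sY_s\,ds$ (cf.~\cite[Prop.~II.1.28]{JS03}). Therefore
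\begin{equation}\label{eq:ito}
Y_t+\int_0^t\big(\lambda-R(u)X_s\big)Y_s\,ds\quad\text{is a local martingale.}
\end{equation}

(i) Taking $u=1$ and $\lambda=0$ shows that $e^X$ is a positive local martingale, hence a supermartingale. Its expectation is non-increasing and starts at $e^x$. Thus $\varphi(1)\le e^x$, with equality if and only if the expectation is constant, that is, if and only if $e^X$ is a martingale.

(ii) Since $\varphi$ is the moment generating function of a law on $[0,\infty)$ and is finite at $1$, it has the stated regularity and may be differentiated under the integral on $(0,1)$. Take $0<u<1$ and $\lambda=1$, and localize \eqref{eq:ito} by bounded stopping times $\tau_n\uparrow\infty$. Then
\[
e^{ux}=\E{Y_{\tau_n}}+\E{\int_0^{\tau_n}\big(1-R(u)X_s\big)e^{uX_s-s}\,ds}.
\]
By H\"older's inequality and the supermartingale bound $\E{e^{X_{\tau_n}}}\le e^x$,
\[
\E{Y_{\tau_n}}\le\E{e^{X_{\tau_n}}}^{u}\,\E{e^{-\tau_n/(1-u)}}^{1-u}\longrightarrow0 .
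\]
The integrand in the other term is positive because $R(u)<0$. By monotone convergence that term tends to $\varphi(u)-R(u)\varphi'(u)$, which proves \eqref{eq:key}.
\end{proof}

\section{The general criterion}\label{sec:general}

We return to an arbitrary measure $\mu$ satisfying \eqref{eq:b}. The next result is \cite[Thm.~2]{KR15}. For related statements about more general affine processes see \cite{MMS11,KRM15,May16}.

\begin{theorem}\label{thm:main}
The process $S=e^X-1$ is always a local martingale, and each of the following conditions implies the other two.
\begin{enumerate}[(a)]
\item $S$ is a strict local martingale.
\item The initial value problem
\begin{equation}\label{eq:riccati}
g'(t)=R(g(t)),\qquad g(0)=1,
\end{equation}
has at least two solutions with values in $(-\infty,1]$.
\item For some $\epsilon\in(0,1)$,
\[
\int_{1-\epsilon}^1\frac{du}{|R(u)|}<\infty .
\]
\end{enumerate}
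\end{theorem}

\begin{remark}
The step from (c) to (b) is the classical separation of variables associated with Osgood's criterion \cite{Osg98}, and is the same as in \cite{KR15}. The simplification lies in the other two steps, which both come from \eqref{eq:key}.
\end{remark}

\begin{proof}
Lemma~\ref{lem:key}(i) gives the local martingale property and shows that (a) means $\varphi(1)<e^x$.

\smallskip
(a)$\Rightarrow$(c). By \eqref{eq:key}, $|R(u)|\varphi'(u)=e^{ux}-\varphi(u)$, which tends to $e^x-\varphi(1)>0$ as $u\uparrow1$. So there are $\delta>0$ and $\epsilon\in(0,1)$ such that $1/|R|\le\varphi'/\delta$ on $[1-\epsilon,1)$, and
\[
\int_{1-\epsilon}^1\frac{du}{|R(u)|}\le\frac{\varphi(1)-\varphi(1-\epsilon)}{\delta}<\infty .
\]

(c)$\Rightarrow$(b). The function $T(v)=\int_v^1du/|R(u)|$ is finite, continuous and strictly decreasing on $(0,1]$, with $T(1)=0$ and, by \eqref{eq:sign}, $T(0+)=\infty$. Its inverse $g\colon[0,\infty)\to(0,1]$ satisfies $g(0)=1$ and $g'=R(g)$, first for $t>0$ and then at $t=0$ by continuity. The constant $1$ is a second solution.

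\smallskip
(b)$\Rightarrow$(a). Let $g$ be a solution other than the constant $1$. Choose a time at which $g<1$, and move the time origin to the last earlier time at which $g=1$. Then $g(0)=1$ and $0<g<1$ on some interval $(0,r]$. On this interval \eqref{eq:key} gives
\[
\frac{d}{dt}\Big(e^{-t}\varphi(g(t))\Big)=e^{-t}\Big(R(g(t))\varphi'(g(t))-\varphi(g(t))\Big)=-e^{-t}e^{xg(t)} .
\]
We integrate and use $\varphi\le e^x$, $g<1$ and $x>0$ to obtain
\[
\varphi(1)=e^{-r}\varphi(g(r))+\int_0^re^{-t}e^{xg(t)}\,dt<e^{-r}e^x+(1-e^{-r})e^x=e^x .\qedhere
\]
\end{proof}

The regularly varying examples of \cite[Thm.~3]{KR15} were obtained there from Karamata's Tauberian theorem. A lower bound on the tail of $\mu$ is enough.

\begin{theorem}\label{thm:tail}
Let $\mu$ satisfy \eqref{eq:b}, and suppose that for some $\kappa>0$ and $\beta\in(0,1)$,
\[
\int_y^\infty e^\xi\mu(d\xi)\ge\kappa y^{-\beta}\qquad\text{for all large }y .
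\]
Then $S$ is a strict local martingale. This applies in particular if $\mu(d\xi)=ce^{-\xi}\xi^{-\alpha}\ell(\xi)\,d\xi$ with $c>0$, $1<\alpha<2$ and $\ell$ slowly varying at infinity.
\end{theorem}

\begin{proof}
Inserting \eqref{eq:b} into \eqref{eq:R} gives
\begin{equation}\label{eq:R2}
-R(u)=\int_0^\infty\left(ue^\xi+1-u-e^{u\xi}\right)\mu(d\xi).
\end{equation}
For $u\in(0,1)$ the integrand is non-negative by convexity of the exponential. If $u=1-z$ with $0<z\le1/4$, and $\xi\ge1/z$, it is at least $e^\xi(u-e^{-z\xi})\ge e^\xi(\tfrac34-\tfrac1e)\ge e^\xi/3$. Hence $|R(1-z)|\ge\kappa z^\beta/3$ for small $z$, and condition (c) of Theorem~\ref{thm:main} holds.

For the last assertion, fix $0<\delta<2-\alpha$. A slowly varying function satisfies $\ell(\xi)\ge\xi^{-\delta}$ for large $\xi$ (cf.~\cite[Prop.~1.3.6]{BGT87}), so we may take $\beta=\alpha-1+\delta$.
\end{proof}

\section{The expectation of the strict local martingale}\label{sec:mean}

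In \cite{KR15} the expectation of $S$ is computed for explicit examples from the moment generating function of $X_t$. It can also be read off from \eqref{eq:key}, by varying the rate of the exponential time.

\begin{theorem}\label{thm:mean}
Assume condition (c) of Theorem~\ref{thm:main}, and let $g$ be the inverse of $T(v)=\int_v^1du/|R(u)|$. Then $\E{S_t}=e^{xg(t)}-1$ for all $t\ge0$. In particular, there is no interval $[0,t]$ with $t>0$ on which $S$ is a martingale.
\end{theorem}

\begin{proof}
For $\lambda>0$ set $\varphi_\lambda(u)=\lambda\int_0^\infty e^{-\lambda t}\,\E{e^{uX_t}}dt$. The process $(X_{t/\lambda})_{t\ge0}$ satisfies \eqref{eq:X} with $\mu/\lambda$ in place of $\mu$, so Lemma~\ref{lem:key} yields $R(u)\varphi_\lambda'(u)=\lambda(\varphi_\lambda(u)-e^{ux})$. The derivative of $e^{-\lambda t}\varphi_\lambda(g(t))$ on $(0,\infty)$ is therefore $-\lambda e^{-\lambda t}e^{xg(t)}$. Integrating, we get
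\[
\int_0^\infty e^{-\lambda t}\,\E{e^{X_t}}dt=\frac{\varphi_\lambda(1)}{\lambda}=\int_0^\infty e^{-\lambda t}e^{xg(t)}\,dt,\qquad\lambda>0 .
\]
By uniqueness of Laplace transforms, $\E{e^{X_t}}=e^{xg(t)}$ for almost every $t$. The left side is monotone and the right side is continuous, so equality holds for every $t>0$. It is trivial for $t=0$.
\end{proof}

For the measures of Lemma~\ref{lem:gamma}, the substitution $w=(1-g)^{1-\beta}$ turns \eqref{eq:riccati} into $w'=(1-\beta)(1-w)$ for $t>0$. Thus $g(t)=1-\big(1-e^{-(1-\beta)t}\big)^{1/(1-\beta)}$, in agreement with \cite[Sec.~3]{KR15}.

\appendix

\section{A Gamma integral}

The following standard computation is used only for the explicit examples. The case $\beta=1/2$ is the measure of Theorem~\ref{thm:example}.

\begin{lemma}\label{lem:gamma}
Let $0<\beta<1$ and $\mu(d\xi)=\frac{\beta}{\Gamma(1-\beta)}e^{-\xi}\xi^{-1-\beta}d\xi$. Then $R(u)=(1-u)-(1-u)^\beta$ for $0\le u\le1$.
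\end{lemma}

\begin{proof}
Integration by parts gives $\int_0^\infty(1-e^{-z\xi})\xi^{-1-\beta}d\xi=\Gamma(1-\beta)z^\beta/\beta$ for $z\ge0$. Subtracting the case $z=1-u$ from the case $z=1$, we find $\int_0^\infty(e^{u\xi}-1)\mu(d\xi)=1-(1-u)^\beta$. The integrand of \eqref{eq:R2} equals $u(e^\xi-1)-(e^{u\xi}-1)$, so $-R(u)=u-1+(1-u)^\beta$.
\end{proof}

\begin{thebibliography}{MMS11}

\bibitem[BGT87]{BGT87}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[CH05]{CH05}
A.~M.~G. Cox and D.~G. Hobson.
Local martingales, bubbles and option prices.
\emph{Finance Stoch.} 9:477--492, 2005.

\bibitem[Che02]{Che02}
A.~Chen.
Uniqueness and extinction properties of generalised Markov branching processes.
\emph{J. Math. Anal. Appl.} 274:482--494, 2002.

\bibitem[DFS03]{DFS03}
D.~Duffie, D.~Filipovi\'c and W.~Schachermayer.
Affine processes and applications in finance.
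\emph{Ann. Appl. Probab.} 13:984--1053, 2003.

\bibitem[Goo26]{Goo26}
J.~Goodman.
Simple pure-jump strict local martingales from continuous-time Markov chains.
arXiv:2612.14129, 2026.

\bibitem[Gre74]{Gre74}
D.~R. Grey.
Asymptotic behaviour of continuous time, continuous state-space branching processes.
\emph{J. Appl. Probab.} 11:669--677, 1974.

\bibitem[HH16]{HH16}
M.~Herdegen and S.~Herrmann.
Single jump processes and strict local martingales.
\emph{Stochastic Process. Appl.} 126:337--359, 2016.

\bibitem[JS03]{JS03}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[KM10]{KM10}
J.~Kallsen and J.~Muhle-Karbe.
Exponentially affine martingales, affine measure changes and exponential moments of affine processes.
\emph{Stochastic Process. Appl.} 120:163--181, 2010.

\bibitem[KR15]{KR15}
M.~Keller-Ressel.
Simple examples of pure-jump strict local martingales.
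\emph{Stochastic Process. Appl.} 125:4142--4153, 2015. Numbering as in arXiv:1405.2669.

\bibitem[KRM15]{KRM15}
M.~Keller-Ressel and E.~Mayerhofer.
Exponential moments of affine processes.
\emph{Ann. Appl. Probab.} 25:714--752, 2015.

\bibitem[Li19]{Li19}
P.-S. Li.
A continuous-state polynomial branching process.
\emph{Stochastic Process. Appl.} 129:2941--2967, 2019. arXiv:1609.09593.

\bibitem[May16]{May16}
E.~Mayerhofer.
A note on the Esscher transform of affine Markov processes.
arXiv:1609.02718, 2016.

\bibitem[MMS11]{MMS11}
E.~Mayerhofer, J.~Muhle-Karbe and A.~G. Smirnov.
A characterization of the martingale property of exponentially affine processes.
\emph{Stochastic Process. Appl.} 121:568--582, 2011.

\bibitem[Osg98]{Osg98}
W.~F. Osgood.
Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung.
\emph{Monatsh. Math. Phys.} 9:331--345, 1898.

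\bibitem[Pak07]{Pak07}
A.~G. Pakes.
Extinction and explosion of nonlinear Markov branching processes.
\emph{J. Aust. Math. Soc.} 82:403--428, 2007.

\bibitem[Pro15]{Pro15}
P.~Protter.
Strict local martingales with jumps.
\emph{Stochastic Process. Appl.} 125:1352--1367, 2015.

\end{thebibliography}

\end{document}
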